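\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\sone}{SO(2)}
\newcommand{\dg}{\nabla_{\sone}\text{-}\mathrm{deg}}
\newcommand{\dB}{\deg_{\mathrm B}}

\begin{document}

\title[Bifurcation from Infinity]{A Short Proof of Bifurcation from Infinity\\ for Second Order Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Second order Hamiltonian systems; bifurcation from infinity; Poincar\'e--Hopf index}

\begin{abstract}
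We give a short proof of the theorem of Fura and Rybicki on unbounded connected sets of periodic solutions of asymptotically linear second order Hamiltonian systems. The degree for equivariant gradient maps is replaced by the Poincar\'e--Hopf index of one explicit vector field. We also show that one case of the theorem is false as printed, because of resonance at the ends of the parameter interval. At a resonant end we therefore add a hypothesis on the Hessian, which the tools of the original proof also require. In all other cases the theorem is proved exactly as stated.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the periodic problem
\begin{equation}\label{sys}
\ddot u(t)=-\nabla_x V(u(t),\lambda),\qquad u(0)=u(2\pi),\quad \dot u(0)=\dot u(2\pi),
\end{equation}
with a potential $V\in C^2(\bR^n\times\bR,\bR)$ such that $\nabla_xV(x,\lambda)=A(\lambda)x+o(|x|)$ at infinity. Fura and Rybicki \cite[Theorem 4.1]{FR} gave conditions at two parameter values $\lambda_\pm$ for the existence of an unbounded connected set of solutions over $[\lambda_-,\lambda_+]$. Our aim is a simpler proof of this theorem. Statements of \cite{FR} are quoted from the arXiv version.

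The original proof uses the degree for $\sone$-equivariant gradient maps \cite{Ryb}; see also Dancer \cite{Dan}, G\c{e}ba \cite{Geb} and Ize and Vignoli \cite{IV}. It depends on the construction of that degree by generic equivariant approximation, and on its value at infinity. The latter is computed in \cite{FRR} from a product formula in the tom Dieck ring, an implicit function theorem at infinity and a splitting lemma. Ghanem \cite{Gha} has recently shortened the computation of related local invariants, still taking an equivariant degree as given.

We use none of these tools. After a Galerkin truncation we add to the action functional the term
\[
\varepsilon\sum_{p=2}^N\log\operatorname{dist}\bigl(u,\{\text{functions of period }2\pi/p\}\bigr).
\]
It keeps the critical points in a compact set on which time shifts act freely. There the orbit space is a manifold, and the ordinary index of a vector field applies. Adding a rotation field then removes all zeros except harmonic oscillations about equilibria, and these can be counted by hand.

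Both steps have antecedents. Moving zeros away from points of larger isotropy underlies the constructions of equivariant gradient degrees; see \cite{Geb,Ryb} and, closest to our approach, Bart{\l}omiejczyk and Nowak-Przygodzki \cite{BN}. Critical points of sums of logarithms are used to count Euler characteristics in the theory of arrangements \cite{OT}. A rotation field is the classical means of computing the Euler characteristic of complex projective space, and generators of the action are also added to the map in the orthogonal degree of \cite{IV}. What we have not seen elsewhere is the use of a single explicit perturbation which makes both the approximation theory and the equivariant product formula unnecessary.

One correction to the statement is unavoidable: case (ii) of \cite[Theorem 4.1]{FR} is false as printed. We prove it under an additional hypothesis (h), which imposes nothing unless $\lambda_-$ or $\lambda_+$ is resonant. Case (i), the theorem locating the bifurcation point \cite[Theorem 4.3]{FR} and the abstract continuation theorem \cite[Theorem 3.1]{FR} are proved with no additional hypothesis.

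Section \ref{prelim} lists the classical facts we use. Section \ref{abstract} contains the separation argument and the two finite-dimensional lemmas on which the proof rests. The main theorem is stated and proved in Section \ref{results}. Section \ref{examples} gives the counterexample.

\section{Preliminaries}\label{prelim}

We write $\bN=\{1,2,\dots\}$ and denote the Brouwer degree by $\dB$. For subsets of a product $X\times\Lambda$, with $\Lambda$ a compact interval, openness and boundary are relative to $X\times\Lambda$. The slice of $\Omega\subset X\times\Lambda$ at $\lambda$ is denoted by $\Omega_\lambda$.

Let $M$ be a smooth manifold without boundary. A continuous vector field $v$ on an open set $U\subset M$, with compact zero set, has a Poincar\'e--Hopf index $I(v,U)\in\bZ$. It has the following properties; see for instance \cite{FPS}.
\begin{enumerate}
\item[(I1)] If all zeros lie in finitely many disjoint open sets $U_j\subset U$, then $I(v,U)=\sum_jI(v,U_j)$.
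\item[(I2)] If $U$ lies in a chart, then $I(v,U)$ is the Brouwer degree of $v$ written in that chart.
\item[(I3)] If $v_\lambda$ is a continuous family of fields on an open set $\Omega\subset M\times\Lambda$, and its zero set in $\Omega$ is compact, then $I(v_\lambda,\Omega_\lambda)$ does not depend on $\lambda$.
\end{enumerate}

\begin{Lemma}[\cite{Why}]\label{why}
Let $C,D$ be disjoint closed subsets of a compact metric space $K$. If no connected subset of $K$ meets both, then some open and closed subset of $K$ contains $C$ and misses $D$.
\end{Lemma}

\section{Abstract results}\label{abstract}

Let $\h$ be a separable Hilbert space with an orthogonal $\sone$-action and let $\Lambda=[\lambda_-,\lambda_+]$. Let $F:\h\times\Lambda\to\h$ be continuous and equivariant, with $(u,\lambda)\mapsto u-F(u,\lambda)$ compact. Put
\[
Z=F^{-1}(0),\qquad Z^\partial=Z\cap(\h\times\{\lambda_-,\lambda_+\}).
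\]
Closed bounded subsets of $Z$ are compact. We begin with the standard separation argument.

\begin{Lemma}\label{sep}
Suppose that $Z^\partial$ is bounded and meets no unbounded component of $Z$. Then $Z^\partial$ lies in a compact invariant set $Y\subset Z$ such that $Z\setminus Y$ is closed.
\end{Lemma}

\begin{proof}
Let $C$ be a component meeting $Z^\partial$, and take an open ball $B$ with $C\subset B\times\Lambda$. Apply Lemma \ref{why} with $K=Z\cap(\overline B\times\Lambda)$ and $D=Z\cap(\partial B\times\Lambda)$. It gives a compact set which contains $C$ and is open in $Z$. Finitely many such sets cover $Z^\partial$; let $Y$ be their union. It is invariant because orbits are connected.
\end{proof}

For small $\delta>0$ the open $\delta$-neighborhood $\Omega$ of such a set $Y$ is bounded and invariant, and $F\ne0$ on $\partial\Omega$. We then say that $\Omega$ \emph{isolates} $Y$.

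The abstract theorem of \cite{FR} follows by the classical continuation argument of Leray and Schauder. Its statement involves the degree of \cite{Ryb}, of which we need only excision and homotopy invariance on a fixed domain. Neither this theorem nor that degree is used afterwards.

\begin{Theorem}[{\cite[Theorem 3.1]{FR}}]
Suppose that $F=\nabla_u\Phi$ for an invariant $C^2$ functional $\Phi$, and that $Z^\partial\subset B\times\Lambda$ for an open ball $B$ centered at $0$. If
\[
\dg(F(\cdot,\lambda_-),B)\ne\dg(F(\cdot,\lambda_+),B),
\]
then an unbounded component of $Z$ meets $Z^\partial$.
\end{Theorem}

\begin{proof}
Otherwise take $Y$ from Lemma \ref{sep}. Given $\lambda$, choose a bounded invariant open set $U$ with $Z_\lambda\cap\overline U=Y_\lambda\subset U$. By excision, $\dg(F(\cdot,\lambda),U)$ depends only on $\lambda$. The compact sets $Y\setminus(U\times\Lambda)$ and $(Z\setminus Y)\cap(\overline U\times\Lambda)$ miss the level $\lambda$, so the same $U$ serves for nearby levels. Hence this degree is locally constant on $\Lambda$, and so constant. At $\lambda_\pm$ we may take $U=B$, a contradiction.
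\end{proof}

We turn to the finite-dimensional lemmas. Let $\sone$ act on $E=\bR^n\times\bC^m$, with its real Euclidean product, by
\[
e^{i\theta}(x,z_1,\dots,z_m)=(x,e^{ik_1\theta}z_1,\dots,e^{ik_m\theta}z_m),\qquad 1\le k_j\le N,
\]
where $N\ge2$. Write $e_j$ for the unit vector of the coordinate $z_j$. The action is generated by the field $\xi u=\sum_j ik_jz_je_j$.

For $2\le p\le N$ put $Q_pu=\sum_{j:\,p\nmid k_j}z_je_j$. The kernel of this projection is the fixed space of $\bZ_p$. Thus
\[
E_*=\{u\in E: Q_pu\ne0\text{ for }p=2,\dots,N\}
\]
is the set of points with trivial isotropy, and $E_*/\sone$ is a smooth manifold. On $E_*$ define
\begin{equation}\label{barrier}
b(u)=\nabla\sum_{p=2}^N\log|Q_pu|=\sum_{p=2}^N\frac{Q_pu}{|Q_pu|^2}.
\end{equation}

A continuous equivariant map $g:E_*\to E$ induces a vector field $[g]$ on $E_*/\sone$, which vanishes at the orbit of $u$ exactly when $g(u)\in\bR\,\xi u$. For an invariant open set $U\subset E$ we put
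\[
I_*(g,U)=I\bigl([g],(U\cap E_*)/\sone\bigr).
\]
By a \emph{gradient map} we mean the gradient of an invariant $C^1$ function. Such a map $g$ is equivariant and $g(u)\perp\xi u$, so $[g]$ vanishes only where $g$ does.

\begin{Lemma}\label{inv}
Let $f:E\times\Lambda\to E$ be a continuous family of gradient maps. Let $\Omega\subset E\times\Lambda$ be bounded, open and invariant, with $f\ne0$ on $\partial\Omega$. Then for every small $\varepsilon>0$ the zeros of $f+\varepsilon b$ in $\Omega\cap(E_*\times\Lambda)$ form a compact set. Consequently $I_*(f(\cdot,\lambda)+\varepsilon b,\Omega_\lambda)$ does not depend on $\lambda$.
\end{Lemma}

\begin{proof}
Suppose that $f+\varepsilon_\nu b$ vanishes at $(u_\nu,\lambda_\nu)\in\partial\Omega$, where $\varepsilon_\nu\to0$. We may assume that $(u_\nu,\lambda_\nu)\to(u,\lambda)\in\partial\Omega$. Put $y=f(u,\lambda)\neq 0$. If $Q_pu\ne0$, the $p$-th term of $b(u_\nu)$ stays bounded. If $Q_pu=0$, then $Q_py=0$ by equivariance, and that term is orthogonal to $y$. Therefore
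\[
|y|^2=-\lim\varepsilon_\nu\langle b(u_\nu),y\rangle=0,
\]
which is absurd. So for small $\varepsilon$ there are no zeros on $\partial\Omega$.

Since $\langle Q_qu,Q_pu\rangle\ge0$ for all $p,q$, we have $\langle b(u),Q_pu\rangle\ge1$. At a zero in $\Omega$ this gives $\varepsilon\le|Q_pu|\sup_\Omega|f|$ for every $p$. Hence the zeros accumulate neither outside $E_*\times\Lambda$ nor on $\partial\Omega$, and (I3) applies.
\end{proof}

\begin{Lemma}\label{count}
Let $P$ be the orthogonal projection of $E$ onto the fixed space of a nontrivial closed subgroup of $\sone$, and number the coordinates so that $u-Pu=\sum_{j\le r}z_je_j$. Let $f$ be a gradient map of the form
\[
f(u)=f(Pu)+\sum_{j\le r}c_jz_je_j,\qquad c_j\in\bR.
\]
Let $U\subset E$ be bounded, open and invariant, with $f\ne0$ on $\partial U$. Then for small $\varepsilon>0$
\[
I_*(f+\varepsilon b,U)=-\dB(f|_{\bR^n},U\cap\bR^n)\cdot\#\{j\le r:\ k_j=1,\ c_j<0\}.
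\]
\end{Lemma}

\begin{proof}
By equivariance $f$ preserves $\bR^n$ and $PE$. Put $g=f+\varepsilon b$ and
\[
Ju=\sum_{j\le r}j\cdot ik_jz_je_j .
\]
For $j\le r$ the $j$-th coordinate of $g(u)$ is a real multiple of $z_j$. So $g(u)$ is orthogonal to $Ju$ as well as to $\xi u$, and for real $s,\mu$
\[
g(u)+sJu=\mu\,\xi u\quad\Longleftrightarrow\quad g(u)=0\ \text{ and }\ sJu=\mu\,\xi u .
\]
The homotopy $[g+sJ]$, $0\le s\le1$, thus creates no new zeros. By Lemma \ref{inv} and (I3), $I_*(g,U)=I_*(g+J,U)$.

Let $u\in E_*$ represent a zero of $[g+J]$. As $u\notin PE$, we have $z_j\ne0$ for some $j\le r$, and then $\mu=j$. The diagonal operator $T=J-j\xi$ has a nonzero entry at every complex coordinate other than $z_j$. Hence $Tu=0$ gives $u=x+z_je_j$, and $u\in E_*$ forces $k_j=1$. After a rotation $z_j=\rho>0$, and $g(u)=0$ reads
\[
f(x)=0,\qquad \varphi(\rho):=c_j\rho+\varepsilon(N-1)/\rho=0 .
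\]
If $c_j\geq0$, there is no solution. If $c_j<0$, then $\varphi$ is decreasing and has one zero $\rho_j=O(\sqrt\varepsilon)$. The zeros of $f$ have positive distance from $\partial U$. So for small $\varepsilon$ and $f(x)=0$, the point $x+\rho_je_j$ lies in $U$ exactly when $x$ does.

It remains to find the contribution of each $j$ with $k_j=1$ and $c_j<0$. The slice $\{z_j=\rho>0\}$ is a chart of $E_*/\sone$ with coordinates $(x,\rho,w)$, where $w$ collects the other complex coordinates. The field $h=g+T$ is tangent to the slice and differs from $g+J$ by a multiple of $\xi$. It is therefore $[g+J]$ written in this chart. Compare it with
\[
h_0(x,\rho,w)=(f(x),\varphi(\rho),Tw).
\]
The two fields agree when $w=0$. When $w\ne0$, both have scalar product $|Tw|^2>0$ with $Tw=Tu$. Hence the zero set does not change along the linear homotopy from $h$ to $h_0$. The three factors of $h_0$ have degrees $\dB(f|_{\bR^n},U\cap\bR^n)$, $-1$ and $+1$, the last because $w\mapsto Tw$ is a complex linear isomorphism. Summing over $j$ by (I1) and (I2) gives the formula.
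\end{proof}

\section{Unbounded Connected Sets of Periodic Solutions}\label{results}

From now on $\h$ is the Sobolev space of $2\pi$-periodic functions with values in $\bR^n$, with norm $\|u\|^2=\int_0^{2\pi}(|\dot u|^2+|u|^2)\,dt$. The group $\sone$ acts by time shifts. Let $Z\subset\h\times\Lambda$ be the set of solutions of \eqref{sys}. The assumptions of \cite{FR} are the following.
\begin{enumerate}
\item[\textbf{(a1)}] $V\in C^2(\bR^n\times\bR,\bR)$ and $V(x,\lambda)=\frac12(A(\lambda)x,x)+\eta(x,\lambda)$, with $A(\lambda)$ symmetric.
\item[\textbf{(a2)}] $\nabla_x\eta(x,\lambda)=o(|x|)$ as $|x|\to\infty$, uniformly for bounded $\lambda$.
\item[\textbf{(a3)}] The set $Z^\partial$ of solutions with $\lambda=\lambda_\pm$ is bounded.
\end{enumerate}
Call $\lambda$ \emph{resonant} if $l^2\in\sigma(A(\lambda))$ for some integer $l\ge0$. The additional hypothesis is
\begin{enumerate}
\item[\textbf{(h)}] if $\lambda\in\{\lambda_-,\lambda_+\}$ is resonant, then $\nabla^2_x\eta(x,\lambda)\to0$ as $|x|\to\infty$.
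\end{enumerate}

Let $n_k(\lambda)$ be the number of eigenvalues of $A(\lambda)$ greater than $k^2$, counted with multiplicity; in \cite{FR} it is written $j_k(A(\lambda),2\pi)$. Let $\iota_\pm$ be the Brouwer degree of $-\nabla_xV(\cdot,\lambda_\pm)$ on a large ball. Put $S_\pm=\{l\in\bN:l^2\in\sigma(A(\lambda_\pm))\}$, and let $\bK$ consist of the greatest common divisors of the nonempty subsets of $S_-$ and of the nonempty subsets of $S_+$.

The set $Z$ is the zero set of the gradient $F(u,\lambda)=L_\lambda u-R(u,\lambda)$ of the action functional, where
\[
\langle L_\lambda u,v\rangle=\int_0^{2\pi}\bigl((\dot u,\dot v)-(A(\lambda)u,v)\bigr)dt,\qquad
\langle R(u,\lambda),v\rangle=\int_0^{2\pi}(\nabla_x\eta(u,\lambda),v)\,dt .
\]
By (a2), $A$ is continuous and $R(u,\lambda)=o(\|u\|)$ uniformly on $\Lambda$. The maps $Id-L_\lambda$ and $R$ are compact, because $\h$ embeds compactly in the continuous functions. On constants $F(x,\lambda)=-\nabla_xV(x,\lambda)$. If $A(\lambda)a=\alpha a$, then
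\begin{equation}\label{eig}
L_\lambda\text{ multiplies }a\cos lt\text{ and }a\sin lt\text{ by }\frac{l^2-\alpha}{l^2+1}.
\end{equation}
So $\ker L_\lambda\ne0$ exactly when $\lambda$ is resonant. Compactness of $Id-L_\lambda$ also gives the following fact.
\begin{enumerate}
\item[$(*)$] If $\|u_\nu\|\to\infty$, $\lambda_\nu\to\lambda$ and $L_{\lambda_\nu}u_\nu=o(\|u_\nu\|)$, then a subsequence of $u_\nu/\|u_\nu\|$ converges to a unit vector of $\ker L_\lambda$.
\end{enumerate}

Let $P_\pm$ be the orthogonal projection of $\h$ onto the fixed space of the group $G_\pm$, where $G_\pm=\bZ_{\gcd S_\pm}$ if $S_\pm\ne\emptyset$ and $G_\pm=\sone$ otherwise. This space contains $\ker L_{\lambda_\pm}$ and, by equivariance, is preserved by $R(\cdot,\lambda_\pm)$. Hence
\[
F^\pm_s(u)=L_{\lambda_\pm}u-(1-s)R(u,\lambda_\pm)-sR(P_\pm u,\lambda_\pm),\qquad 0\le s\le1,
\]
is a family of gradient maps. It joins $F(\cdot,\lambda_\pm)$ to
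\begin{equation}\label{split}
F_1^\pm(u)=F(P_\pm u,\lambda_\pm)+L_{\lambda_\pm}(u-P_\pm u).
\end{equation}

\begin{Lemma}\label{ends}
Under \textup{(a1)--(a3)} and \textup{(h)}, the zeros of $F_s^\pm$ are bounded uniformly in $s$.
\end{Lemma}

\begin{proof}
Fix an end and drop it from the notation. Suppose that $F_{s_\nu}(u_\nu)=0$ and $\|u_\nu\|\to\infty$. By $(*)$ we may assume that $u_\nu/\|u_\nu\|\to v\in\ker L\setminus\{0\}$. At a nonresonant end this is already a contradiction.

At a resonant end, $v=Pv$ is a trigonometric polynomial, so $v(t)\ne0$ for almost every $t$. For such $t$ the whole segment from $u_\nu(t)$ to $(Pu_\nu)(t)$ tends to infinity. Let $m_\nu(t)$ be the maximum of $|\nabla^2\eta|$ on this segment. By (h) and dominated convergence, $m_\nu\to0$ in $L^2$. Put $w_\nu=u_\nu-Pu_\nu$ and apply $Id-P$ to the equation. Since $(Id-P)R(Pu_\nu)=0$, we get
\[
\|Lw_\nu\|\le\|R(u_\nu)-R(Pu_\nu)\|\le\|m_\nu\|_{L^2}\|w_\nu\|_{L^\infty}\le o(1)\|w_\nu\|.
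\]
As $L$ is invertible on $\ker P$, we have $w_\nu=0$ for large $\nu$. Then $F(u_\nu)=0$, contrary to (a3).
\end{proof}

\begin{Theorem}[{cf.\ \cite[Theorem 4.1]{FR}}]\label{main}
Assume \textup{(a1)--(a3)} and one of the following conditions:
\begin{enumerate}
\item[(i)] $\iota_-\ne\iota_+$;
\item[(ii)] $\iota_-=\iota_+\ne0$, $n_k(\lambda_-)\ne n_k(\lambda_+)$ for some $k\in\bN\setminus\bK$, and \textup{(h)} holds.
\end{enumerate}
Then an unbounded connected component of $Z$ meets $Z^\partial$.
\end{Theorem}

\begin{proof}
(i) Otherwise let $\Omega$ isolate the set $Y$ of Lemma \ref{sep}. Property (I3), applied to $-\nabla_xV$ on $\Omega\cap(\bR^n\times\Lambda)$, gives $\iota_-=\iota_+$.

(ii) We may assume that $k=1$. Indeed, $u(t)\mapsto u(kt)$ is continuous, does not decrease norms, and takes solutions for $V/k^2$ to solutions for $V$. Moreover, $V/k^2$ satisfies the hypotheses with $1$ in place of $k$: its number $n_1$ is our $n_k$, and its sets $S_\pm$ are $\{l:kl\in S_\pm\}$. Now $1\notin\bK$, so both groups $G_\pm$ are nontrivial.

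Suppose that the conclusion fails, and take $Y$ from Lemma \ref{sep}. Extend $F$ to $\Lambda'=[\lambda_--1,\lambda_++1]$ by $F(\cdot,\lambda_\pm\pm s)=F_s^\pm$, and add all the new zeros to $Y$. By Lemma \ref{ends} the enlarged set is compact, and its complement in the zero set is the same closed set as before. Let $\Omega\subset\h\times\Lambda'$ isolate it.

Let $\pi_N$ be the orthogonal projection onto the space $E$ of trigonometric polynomials of degree at most $N$. For large $N$ the family of gradient maps $f=\pi_NF|_{E\times\Lambda'}$ has no zero on $\partial\Omega$. Otherwise, since $u-F(u,\lambda)$ is compact, a subsequence of such zeros would converge to a zero of $F$ on $\partial\Omega$. Fix such an $N\ge2$. By Lemma \ref{inv}, for small $\varepsilon$ the integer
\[
I_*(f(\cdot,\lambda)+\varepsilon b,\Omega_\lambda\cap E)
\]
is the same at both ends of $\Lambda'$.

At each end, take as coordinates the normalized Fourier coefficients in an orthonormal eigenbasis of $A(\lambda_\pm)$; the field $b$ does not depend on this choice. By \eqref{eig} and \eqref{split}, Lemma \ref{count} applies, and exactly $n_1(\lambda_\pm)$ coordinates have $k_j=1$ and $c_j<0$. On constants $f=-\nabla_xV(\cdot,\lambda_\pm)$, and all zeros of this map lie in the end slice of $\Omega$. Therefore
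\[
\iota_-\,n_1(\lambda_-)=\iota_+\,n_1(\lambda_+),
\]
which contradicts (ii).
\end{proof}

\begin{Theorem}[{\cite[Theorem 4.3]{FR}}]\label{meets}
Assume \textup{(a1)} and \textup{(a2)}, and let $\lambda_0\in(\lambda_-,\lambda_+)$ be the only resonant point of $\Lambda$. Suppose that $n_0(\lambda_+)-n_0(\lambda_-)$ is odd, or that $n_k(\lambda_-)\ne n_k(\lambda_+)$ for some $k\in\bN$. Then $Z^\partial$ is bounded and meets an unbounded component $C$ of $Z$. Moreover, $C$ contains a sequence $(u_\nu,\lambda_\nu)$ with $\|u_\nu\|\to\infty$ and $\lambda_\nu\to\lambda_0$.
\end{Theorem}

\begin{proof}
By $(*)$, every sequence in $Z$ with $\|u_\nu\|\to\infty$ has $\lambda_\nu\to\lambda_0$. This gives (a3), and it gives the last assertion once $C$ is found. The ends are nonresonant, so (h) is void, $\bK=\emptyset$, and $\iota_\pm=\operatorname{sign}\det(-A(\lambda_\pm))=(-1)^{n_0(\lambda_\pm)}$. Thus one of the two cases of Theorem \ref{main} applies.
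\end{proof}

\begin{Remark}
The splitting lemma at infinity in \cite{FRR} assumes, as condition (F.4), that the Hessian of the nonquadratic part of the functional tends to zero as $\|u\|\to\infty$. Restricted to constant functions, this condition gives the decay required in (h). No such condition appears among the hypotheses of \cite[Theorem 4.1]{FR}. We do not claim that (h) is the weakest possible repair.
\end{Remark}

\section{Examples}\label{examples}

In all three examples of \cite{FR}, $\eta(\cdot,\lambda)$ is a multiple of $(|x|^2+1)^{-1/2}$, so (h) holds. The next example shows that (h) cannot be deleted from Theorem \ref{main}.

\begin{Example}
Let $n=2$, $x=(y,z)$ and $V=\lambda^2W$, where
\[
W(y,z)=\frac{z^2}2+\frac{\arctan y}8+a(y)e^{-z^2/2},\qquad
a(y)=\frac18\Bigl(3+\frac1{1+y^2}-\arctan y\Bigr).
\]
Note that $\frac18<a<\frac34$. Assumptions (a1) and (a2) hold with $A(\lambda)=\operatorname{diag}(0,\lambda^2)$. The system is
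\begin{align}
\ddot y&=-\frac{\lambda^2}{8(1+y^2)}\Bigl[1-\Bigl(1+\frac{2y}{1+y^2}\Bigr)e^{-z^2/2}\Bigr],\label{ey}\\
\ddot z&=-qz,\qquad q=\lambda^2\bigl(1-a(y)e^{-z^2/2}\bigr).\label{ez}
\end{align}
We claim that for $\lambda$ near $1$ its only $2\pi$-periodic solution is $0$.

If $z\equiv0$, then $\ddot y=\lambda^2y/(4(1+y^2)^2)$, and multiplying by $y$ and integrating gives $y\equiv0$. So suppose that there are solutions $(y_\nu,z_\nu)$ with $z_\nu\not\equiv0$ and $\lambda_\nu\to1$.

If $\max|z_\nu|$ is bounded along a subsequence, then $0<q<1$ for its late terms. For such a term write $z=\bar z+\tilde z$, with $\bar z$ the mean value. Testing \eqref{ez} with $\tilde z-\bar z$, a device familiar from the work of Mawhin and Ward, gives
\[
\int_0^{2\pi}(\dot z^2-q\tilde z^2)\,dt+\int_0^{2\pi}q\bar z^2\,dt=0 .
\]
Wirtinger's inequality now forces $z\equiv0$, which was excluded.

Hence $\max|z_\nu|\to\infty$. Since $\ddot z_\nu+\lambda_\nu^2z_\nu$ is uniformly bounded, a subsequence of $z_\nu/\max|z_\nu|$ converges uniformly to a nonzero solution of $\ddot z+z=0$. Along it,
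\begin{equation}\label{small}
\int_0^{2\pi}e^{-z_\nu^2/2}\,dt\to0 .
\end{equation}
By \eqref{ey}, $\ddot y_\nu$ is uniformly bounded, and so is $\max y_\nu-\min y_\nu$. As $\log(1+y^2)$ is Lipschitz, the weights $\omega_\nu=1/(1+y_\nu^2)$ satisfy $\max\omega_\nu\le c\min\omega_\nu$ with $c$ independent of $\nu$. Integrating \eqref{ey} gives $\int\omega_\nu\le2\int\omega_\nu e^{-z_\nu^2/2}$. Thus $\int e^{-z_\nu^2/2}\ge\pi/c$, contrary to \eqref{small}. This proves the claim.

Take $\lambda_\pm=1\pm\delta$ with $\delta>0$ small. Then $Z=\{0\}\times\Lambda$, so (a3) holds. The only critical point of $W$ is $0$, with Hessian $\operatorname{diag}(-\frac14,\frac12)$, so $\iota_-=\iota_+=-1$. Finally, $\bK=\emptyset$, $n_1(\lambda_-)=0$ and $n_1(\lambda_+)=1$. All hypotheses of \cite[Theorem 4.1(ii)]{FR} hold, and yet $Z$ is bounded. The same potential contradicts \cite[Theorem 4.4]{FR}. Hypothesis (h) fails here, because $0\in\sigma(A(\lambda_\pm))$ and $\partial_z^2\eta(y,0,\lambda)=-\lambda^2a(y)$.
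\end{Example}

\end{document}
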